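\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\def\Ker{\operatorname{Ker}}
\def\Im{\operatorname{Im}}
\def\Ext{\operatorname{Ext}}
\def\depth{\operatorname{depth}}
\def\SCM{\underline{\mathrm{CM}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Periodic homology and degenerations]{Periodic homology and degenerations over $(A_\infty)$-singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hiramatsu, Takahashi and Yoshino on degenerations of Cohen-Macaulay modules over the $(A_\infty)$-singularities of dimensions one and two.
All the obstructions come from counting dimensions in one long exact sequence, and the base field is arbitrary.
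We also verify their general construction of degenerations directly from the definition.
\end{abstract}
\maketitle

\section{Introduction}

For finite-dimensional modules over an algebra, degeneration is the inclusion relation among orbit closures in the module variety, and Riedtmann \cite{R86} and Zwara \cite{Z00} describe it by short exact sequences.
Yoshino \cite{Y04} extends the theory to finitely generated modules by using flat families over a discrete valuation ring.
It then makes sense to ask which Cohen-Macaulay modules over a given singularity degenerate to which.
Hiramatsu and Yoshino \cite{HY13} treat the even-dimensional singularities of type $(A_n)$, and Hiramatsu, Takahashi and Yoshino \cite{HTY} treat indecomposable modules over the curve and the surface of type $(A_\infty)$.

Our main aim is to give a simple proof of the following result.
For an algebraically closed field, part (1) and the case of increasing exponents in part (2) form the main theorem of \cite{HTY}; see Theorems 1.1, 3.1 and 3.2 there.

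\begin{theorem}\label{main}
Let $k$ be any field, and let $a,b\ge0$ be integers.
\begin{enumerate}[\rm(1)]
\item
Over $R=k[\![x,y]\!]/(x^2)$, the ideal $(x,y^a)$ degenerates to $(x,y^b)$ if and only if $b-a$ is nonnegative and even.
\item
Over $R=k[\![x,y,z]\!]/(xy)$, let $M$ be $(x,z^a)$ or $(y,z^a)$, and let $N$ be $(x,z^b)$ or $(y,z^b)$.
If $M$ degenerates to $N$, then $a=b$ and $M=N$.
\end{enumerate}
\end{theorem}

\noindent
The only earlier proof known to us is the original one.
It extends a degenerating family over the affine line, and applies the Bass-Quillen conjecture, in the known case of a power series ring, to represent the family by a $2\times2$ matrix.
Two separate arguments on the prime divisors of the entries then exclude the unwanted degenerations, while the inequality $a\le b$ in (1) comes from a theorem on Fitting ideals.

We replace all of these steps by one count.
Each of the two rings has a relation $fg=0$, so every module carries a periodic complex with differentials $f$ and $g$.
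Under a degeneration, the dimensions of its two homology spaces increase by the same amount, and this amount is even when $f=g$.
For the ideals $(x,y^a)$, $(x,z^a)$ and $(y,z^a)$ the pairs of dimensions are $(a,a)$, $(0,a)$ and $(a,0)$, and all the negative assertions follow.
The only tools are the long exact homology sequence and the freeness of submodules of free modules over a principal ideal domain.
For the `if' part of (1) we keep the matrix written down in \cite{HTY} and supply the verification.

This way of counting has precedents.
The difference of the two dimensions is, up to sign, a value of Hochster's theta pairing \cite{H81}.
Celikbas and Walker \cite[Section 2]{CW} prove that the theta pairing is constant in flat families of isolated hypersurface singularities, and they do so by the same splitting into free and torsion parts that we use.
Our singularities are not isolated, and we obtain the splitting instead by comparing the family with a constant one.
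The additivity modulo two of the homology of complexes of odd period appears in Saito \cite{S21}, and inequalities for lengths of Ext modules under degeneration appear in Yoshino \cite[Section 2]{Y11}.
Our contribution is to observe that such a count accounts for every obstruction in Theorem \ref{main}.
None of the results just mentioned is assumed in the proof.

Our second aim is to reprove the construction \cite[Theorem 1.2]{HTY}.

\begin{theorem}\label{second}
Let $R$ be a commutative noetherian algebra over a field $k$.
Let $L$ be a finitely generated $R$-module, $\alpha$ an endomorphism of $L$ with $\Im\alpha=\Ker\alpha$, and $x\in R$ a non-zerodivisor on $L$.
Take a submodule $M$ with $\alpha(L)+xL\subseteq M\subseteq L$, and put $N=\alpha(M)+x^2L$.
\begin{enumerate}[\rm(1)]
\item
The module $M$ degenerates to $N$.
\item
The module $N$ is Cohen-Macaulay whenever $L$ and $M$ are.
\end{enumerate}
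\end{theorem}

\noindent
In \cite{HTY}, part (1) is deduced from Yoshino's characterization of degenerations by exact sequences.
We exhibit the family itself: $N$ is the limit of the submodules $(\alpha+tx)(M)$ as $t$ goes to zero.

Section \ref{homology} establishes the dimension formula (Proposition \ref{count}), and Section \ref{ainf} deduces Theorem \ref{main} from it.
These two sections contain the entire proof of that theorem.
Section \ref{construction}, which needs only the definition of degeneration, proves Theorem \ref{second}.
Section \ref{remarks} records two by-products of the formula, on direct sums and on higher dimension.

\section{Periodic homology}\label{homology}

Throughout, $k$ is a field, $R$ is a commutative noetherian $k$-algebra, and $\otimes$ means $\otimes_k$.
We use Yoshino's definition \cite{Y04}.

\begin{definition}\label{deg}
Let $M$ and $N$ be finitely generated $R$-modules.
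Then $M$ \emph{degenerates} to $N$ if, for some $k$-algebra $V$ that is a discrete valuation ring with uniformizer $t$ and $V/tV=k$, there is a finitely generated $R\otimes V$-module $Q$, flat over $V$, with
$$
Q/tQ\cong N\ \text{ over }R,\qquad Q_t\cong M\otimes V_t\ \text{ over }R\otimes V_t.
$$
\end{definition}

Next we introduce the invariants.

\begin{definition}
Fix $f,g\in R$ with $fg=0$.
For an $R$-module $X$, the complex $\cdots\xrightarrow{g}X\xrightarrow{f}X\xrightarrow{g}X\xrightarrow{f}\cdots$ has the two homology modules
$$
H_0(X)=(0:_Xf)/gX,\qquad H_1(X)=(0:_Xg)/fX.
$$
We put $h_i(X)=\dim_kH_i(X)$ for $i=0,1$.
\end{definition}

\begin{proposition}\label{count}
Suppose that $M$ degenerates to $N$, and that $h_0(N)$ and $h_1(N)$ are finite.
Then there is an integer $c\ge0$ such that
$$
h_0(N)=h_0(M)+c,\qquad h_1(N)=h_1(M)+c.
$$
If $f=g$, then $c$ is even.
\end{proposition}

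\begin{proof}
Take $V$ and $Q$ as in Definition \ref{deg}, and put $P=M\otimes V$.
Being $V$-flat, $P$ and $Q$ embed in $P_t\cong Q_t$.
Both are finitely generated over $R\otimes V$, so after multiplying $Q$ by a power of $t$ we have $t^nP\subseteq Q\subseteq P$ for some $n$.
The inclusion $Q\to P$ and the map $t^n:P\to Q$ induce $V$-linear maps
$$
H_i(Q)\rightleftarrows H_i(P)=H_i(M)\otimes V
$$
whose composite in either order is $t^n$.
Hence the kernel $T_i$ of $H_i(Q)\to H_i(P)$ is killed by $t^n$.
The image lies between $t^nH_i(P)$ and $H_i(P)$, so it is $V$-free of rank $h_i(M)$.
Therefore
$$
H_i(Q)\cong V^{\oplus h_i(M)}\oplus T_i.
$$
The long exact homology sequence of $0\to Q\xrightarrow{t}Q\to N\to0$ now breaks into exact sequences
$$
0\to k^{\oplus h_i(M)}\oplus T_i/tT_i\to H_i(N)\to(0:_{T_{1-i}}t)\to0\qquad(i=0,1).
$$
In particular, $h_i(M)$ and $c_i:=\dim_kT_i/tT_i$ are finite.
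Since $t^nT_i=0$, the space $T_i$ has finite dimension, at most $nc_i$.
So the kernel of $t$ on $T_i$ has the same dimension $c_i$ as the cokernel.
We obtain $h_i(N)=h_i(M)+c_0+c_1$ for both $i$.
If $f=g$, then $T_0=T_1$, and $c_0+c_1$ is even.
\end{proof}

\section{Degenerations of ideals over $(A_\infty)$-singularities}\label{ainf}

We treat the curve first.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Take $f=g=x$, and put $S=k[\![y]\!]$.
The ideal $I_a=(x,y^a)$ is $S$-free with basis $x,y^a$, in which $x$ acts by $\left(\begin{smallmatrix}0&y^a\\0&0\end{smallmatrix}\right)$.
Thus $H_i(I_a)=Sx/Sxy^a$ has dimension $a$.
If $I_a$ degenerates to $I_b$, then $b-a$ is nonnegative and even by Proposition \ref{count}.

Conversely, let $b=a+2m$ with $m\ge0$.
Put $V=k[t]_{(t)}$ and $A=S\otimes V$, so that $R\otimes V=A[x]/(x^2)$.
Following \cite{HTY}, let $x$ act on the $V$-flat module $Q=A^{\oplus2}$ by the square-zero matrix
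$$
\xi=y^a\begin{pmatrix}ty^m&y^{2m}\\-t^2&-ty^m\end{pmatrix}.
$$
Modulo $t$ this is $\left(\begin{smallmatrix}0&y^b\\0&0\end{smallmatrix}\right)$, so $Q/tQ\cong I_b$.
The vectors $u=\left(\begin{smallmatrix}ty^m\\-t^2\end{smallmatrix}\right)$ and $v=\left(\begin{smallmatrix}1\\0\end{smallmatrix}\right)$ have determinant $t^2$, so they form an $A_t$-basis of $Q_t$.
As $\xi u=0$ and $\xi v=y^au$, we get $Q_t\cong I_a\otimes V_t$.
\end{proof}

On the surface, the difference $h_1-h_0$ takes the place of parity.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take $f=x$ and $g=y$, and note that $(0:_Rx)=(y)$ and $(0:_Ry)=(x)$.
Let $I=(x,z^a)$.
Multiplication by $y$ is injective on $R/I=k[\![y,z]\!]/(z^a)$, so $I\cap(y)=yI$.
Hence
$$
H_0(I)=(I\cap(y))/yI=0,\qquad H_1(I)=(x)/xI\cong R/(I+(y))=k[\![z]\!]/(z^a).
$$
Thus $h_1-h_0$ takes the value $a$ on $(x,z^a)$ and, by symmetry, the value $-a$ on $(y,z^a)$.
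This value determines both $a$ and the ideal, the two ideals being equal to $R$ when $a=0$.
By Proposition \ref{count}, it is the same for $M$ and $N$.
\end{proof}

\section{Construction of degenerations by perturbation}\label{construction}

In this section we use the notation of Theorem \ref{second}.

\begin{proof}[Proof of Theorem \ref{second}(1)]
Let $V=k[t]_{(t)}$, and write $X_V=X\otimes V$ for an $R$-module $X$.
The endomorphism $\delta=\alpha+tx$ of $L_V$ satisfies
$$
\delta\circ(tx-\alpha)=(tx-\alpha)\circ\delta=t^2x^2.
$$
Hence $\delta$ is injective, and $t^2x^2L_V\subseteq\delta(M_V)$ because $(tx-\alpha)(L_V)\subseteq M_V$.
Put
$$
Q=\delta(M_V)+x^2L_V\subseteq L_V.
$$
This is a finitely generated $R\otimes V$-module.
It is torsion-free, hence flat, over $V$, and $Q_t=\delta(M_V)_t\cong M\otimes V_t$.

The reduction $L_V\to L$ modulo $t$ maps $Q$ onto $N$, and it remains to show that an element $q\in Q$ with image zero lies in $tQ$.
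Since $V=k\oplus tV$, we may subtract an element of $tQ$ and assume that $q=\delta(m)+x^2l$ with $m\in M$ and $l\in L$.
Then $\alpha(m)+x^2l=0$ and $q=txm$.
Applying $\alpha$ gives $x^2\alpha(l)=0$, so $l=\alpha(u)$ for some $u\in L$.
Now $\alpha(m+x^2u)=0$, so $m=\alpha(v)-x^2u$ for some $v\in L$.
As $xv\in M$, the element $xm=\delta(xv)-x^2(tv+xu)$ belongs to $Q$.
Therefore $q\in tQ$.
\end{proof}

As in \cite{HTY}, a finitely generated module $X$ is called Cohen-Macaulay if $\depth X_{\mathfrak p}\ge\dim R_{\mathfrak p}$ for every prime $\mathfrak p$, where the zero module has infinite depth.

\begin{proof}[Proof of Theorem \ref{second}(2)]
Put $C=\Im\alpha=\Ker\alpha$.
We have $\alpha(N)=x^2C$, and so $\alpha^{-1}(x^2C)=C+N$.
Also $N\cap C=\alpha(M)+(x^2L\cap C)=\alpha(M)+x^2C=\alpha(M)$, and so $\alpha^{-1}(N)=M+C=M$.
These equalities give an exact sequence
$$
0\to L/M\xrightarrow{\alpha}L/N\xrightarrow{\alpha}C/x^2C\to0.
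$$
Localize at a prime of height $d$.
The depth lemma for $0\to C\to L\to C\to0$ gives $\depth C\ge\min\{d,\depth C+1\}$, which forces $\depth C\ge d$.
Thus $C/x^2C$ and $L/M$ have depth at least $d-1$.
The same then holds for $L/N$, and so $\depth N\ge d$.
\end{proof}

\section{Remarks on direct sums and higher dimension}\label{remarks}

Hiramatsu and Takahashi \cite{HT} study the set $\mathsf K(M)$ of isomorphism classes of modules $N$ such that $M^{\oplus n}$ degenerates to $N^{\oplus n}$ for some $n>0$.
In their closing remark they expect that, over $k[\![x,y,z]\!]/(xy)$, finitely many such sets do not suffice to cover the Cohen-Macaulay modules of a given multiplicity.
The next statement confirms this for multiplicity two.

\begin{corollary}
Let $M$ be a finitely generated module over $k[\![x,y,z]\!]/(xy)$.
Then $\mathsf K(M)$ contains at most one of the ideals $(x,z^a)$, $(y,z^a)$ with $a\ge0$.
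\end{corollary}

\begin{proof}
Let $N$ be such an ideal in $\mathsf K(M)$.
As $h_i$ is additive on direct sums, Proposition \ref{count} shows that the $h_i(M)$ are finite and that $h_1(N)-h_0(N)=h_1(M)-h_0(M)$.
We saw in Section \ref{ainf} that this number determines $N$.
\end{proof}

Finally, let $k$ be algebraically closed of characteristic different from two.
Let $R$ be either ring in Theorem \ref{main}, and let $R'$ be the hypersurface obtained by adding to its equation the squares of an even number of new variables.
Kn\"orrer periodicity \cite{K87} provides a $k$-linear triangle equivalence $\Phi:\SCM(R)\to\SCM(R')$ between the stable categories of Cohen-Macaulay modules.
The degenerations of Theorem \ref{main}(1) are carried over to $R'$ in \cite[Example 5.5]{HTY}.
The obstructions carry over as well.

\begin{corollary}
Let $M$ and $N$ be among the ideals of $R$ listed in Theorem \ref{main}, and let $M'$ and $N'$ be Cohen-Macaulay $R'$-modules representing $\Phi M$ and $\Phi N$.
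If $M'$ degenerates to $N'$, then $M$ degenerates to $N$.
\end{corollary}

\begin{proof}
Put $E=R/(x)$.
With $f,g$ as in Section \ref{ainf}, the periodic free resolution of $E$ gives $H_i=\Ext^{2-i}_R(E,-)$ for $i=0,1$.
Put $H_i'=\Ext^{2-i}_{R'}(\Phi E,-)$.
Ext groups of positive degree between Cohen-Macaulay modules are computed in the stable category, so $H_i'(M')\cong H_i(M)$ and $H'_i(N')\cong H_i(N)$ as $k$-vector spaces.

By Eisenbud \cite{E80}, the module $\Phi E$ has, up to free summands, a free resolution given by two alternating square matrices, say of size $r$.
Thus the $H'_i(X)$ are the homology modules of a complex of period two with terms $X^{\oplus r}$, and the proof of Proposition \ref{count} applies to $H_i'$ without change.
For the curve we have $E\cong E[1]$, hence $H'_0\cong H'_1$, so $c$ is again even.
The conclusions of Proposition \ref{count} therefore hold for the numbers $h_i(M)$ and $h_i(N)$.
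By Section \ref{ainf}, this implies that $M$ degenerates to $N$ on the curve, and that $M=N$ on the surface.
\end{proof}

\end{document}
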